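\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newcommand{\CC}{\mathscr C}
\newcommand{\KK}{\mathscr K}
\newcommand{\PP}{\mathcal P}

\title[Subexponential profiles]{Hereditary classes with finitely many bounds. The spectrum of subexponential profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth rates, below exponential, of the profile of a hereditary class of finite relational structures defined by finitely many forbidden substructures. The signature is finite and otherwise arbitrary. Either the profile is eventually a quasi-polynomial, or its logarithm is asymptotic to $cn^{d/(d+1)}$ or to $cn/(\log^{(r)}n)^{1/d}$ for positive integers $d,r$, or it is at least exponential. All these growth rates occur. This list was obtained by Braunfeld for oligomorphic groups; we assume neither homogeneity nor an order. The result follows from a structure theorem: unless the profile is at least exponential, the members of the class are obtained from chain-like and path-like structures by a bounded number of unordered sums.
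\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

The \emph{profile} $\varphi_\CC$ of a class $\CC$ of finite relational structures gives, for each $n$, the number of isomorphism types of its $n$-element members. When $\CC$ is \emph{hereditary}, that is, closed under restrictions, many growth rates are excluded; see the surveys \cite{Kl,P06}. For ordered structures there is nothing between polynomial and exponential growth. This was shown for permutations in \cite{KK}, for ordered graphs in \cite{BBM}, and in every finite signature by Oudrar and Pouzet \cite{OP}.

Without an order, there are intermediate growth rates. The partition function, which is the profile of the class of equivalence relations, is the first example. For graphs, it is known that the profile jumps from polynomial growth to the growth of this function \cite{Ma,BBSS}. The whole intermediate range has been described for orbit counts of oligomorphic groups, which are profiles of homogeneous structures. This is due to Braunfeld \cite{Br}, who built on work of Lachlan \cite{La}, Simon \cite{Si}, and Falque and Thi\'ery \cite{FT}. He asked whether the first gaps in his list persist for hereditary classes in a finite signature.

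In this paper we describe the intermediate range for all classes with finitely many \emph{bounds}, a bound being a minimal structure outside the class. These are the classes of finite models of a universal sentence. Write $\log^{(r)}$ for the $r$-th iterate of the logarithm and, for integers $d,r\geq1$, set
\[
g_{0,d}(n):=n^{d/(d+1)},\qquad g_{r,d}(n):=\frac{n}{(\log^{(r)}n)^{1/d}}.
\]

\begin{theorem}\label{thm:main}
Let $\CC$ be a hereditary class of finite relational structures, with a finite signature and finitely many bounds. Exactly one of the following holds.
\begin{enumerate}
\item $\varphi_\CC$ is eventually a quasi-polynomial, that is, a polynomial with periodic coefficients.
\item $\log\varphi_\CC(n)\sim c\,g_{r,d}(n)$ for some real $c>0$ and some integers $r\geq0$, $d\geq1$.
\item $\varphi_\CC(n)\geq c^n$ for some real $c>1$ and all large $n$.
\end{enumerate}
Every pair $(r,d)$ occurs in $(2)$.
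\end{theorem}

The list in (2) is Braunfeld's. In particular, for these classes a superpolynomial profile bounded by some $\exp(n^{1-\varepsilon})$ has the form $\exp((c+o(1))n^{1-1/k})$ with $k$ an integer, as Macpherson \cite{Ma} conjectured for groups. The theorem also answers, for these classes, Pouzet's question \cite{P06} whether a polynomially bounded profile is eventually a quasi-polynomial; this was known in the presence of a finite monomorphic decomposition \cite{PT}. The hypothesis on the bounds cannot be removed (Section \ref{sec:examples}).

The proof has three steps. Suppose that (3) fails.

The first step (Section \ref{sec:bands}) isolates two kinds of long periodic sequences of tuples, which we call \emph{bands}. One kind behaves like a chain and the other like a path. We show that any long order forces a band of the first kind, and that any long geodesic, for a suitable notion of adjacency, forces a band of the second kind.

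In the second step (Section \ref{sec:cells}) we shorten all long bands. The resulting structures have a tree decomposition of bounded height, which we lift to the original ones. This gives the following structure theorem. Informally, a structure has rank $0$ if it is coded by a word over a fixed alphabet. It has rank at most $h+1$ if, after boundedly many points are named, it is a canonical unordered sum of structures of rank at most $h$. Definition \ref{def:rank} makes this precise.

\begin{theorem}\label{thm:structure}
Let $\CC$ be as in Theorem \ref{thm:main} and suppose that $(3)$ fails. There are integers $h,k$ and a first-order formula, defining a graph $\lambda$ of bounded degree on each $R\in\CC$, such that every $(R,\lambda)$ has rank at most $h$ with bound $k$.
\end{theorem}

In the third step (Section \ref{sec:proofs}) we count by induction on the rank.

The finite character of $\CC$ is often automatic. A hereditary class which remains well-quasi-ordered under labelling by any well-quasi-order has finitely many bounds \cite{P72}, and the age of an almost-multichainable structure is such a class \cite{P06,OP}. Hence:

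\begin{corollary}
In a finite signature, the trichotomy of Theorem \ref{thm:main} holds for every hereditary class which is hereditarily well-quasi-ordered, and for the age of every almost-multichainable structure.
\end{corollary}

Several of our tools are borrowed. Multichains, and the idea of counting words in them, come from \cite{P06,OP}. Decomposing a structure into components over an elementary substructure goes back to Baldwin and Shelah \cite{BS}; a metric form of it appears in \cite{PrT}. Our rank is modelled on Lachlan's decomposition \cite{La}, and the digraph used in Lemma \ref{lem:periodic} on Ufnarovskii's graph \cite{Uf}.

The proof uses compactness and does not settle the following.

\begin{problem}
Can one compute, from the bounds of $\CC$, which case of Theorem \ref{thm:main} holds?
\end{problem}

\section{Types, tests for exponential growth and bands}

In this section we fix the terminology and give the two counting arguments used later. Until Section \ref{sec:examples}, $\CC$ is a fixed class as in Theorem \ref{thm:main} \emph{for which $(3)$ fails}.

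\subsection{Types and crowds}
Fix $m\geq2$ at least as large as the arities and the sizes of the bounds. A \emph{model} is a structure whose finite restrictions are in $\CC$. It suffices to check this on restrictions with at most $m$ points. We write $V$ for the domain of the structure under discussion, and often identify a tuple with its set of entries. A \emph{type} is a complete quantifier-free type. A tuple is \emph{short} if it has at most $m$ entries, all distinct. The \emph{cut number} of $X\subseteq V$ is the number of types over $V\setminus X$ of short tuples from $X$. A quantity is \emph{bounded} if it has an upper bound depending only on $\CC$ and on constants already fixed. MSO stands for monadic second-order logic.

A \emph{crowd} is a non-empty finite list of tuples of the same length such that every atomic formula with parameters takes one truth value on more than $5/6$ of the list. A tuple \emph{follows} the crowd on a set $B$ if it takes this majority value for every atomic formula with parameters in $B$. Given finitely many crowds with entries in a set $F$, a set $X$ is \emph{light} if it is disjoint from $F$ and each short tuple from $X$ follows one of these crowds on $V\setminus X$.

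Given disjoint light sets, we may evaluate an atomic formula by replacing its entries in the first set by a crowd and taking the majority, then doing the same for the second set, and so on. Thus:
\begin{equation}\label{eq:sum}
\parbox{0.84\textwidth}{The value of an atomic formula depends only on the crowds followed by its parts in the light sets and on the type over $F$ of its other entries.}
\end{equation}

\begin{lemma}\label{lem:difference}
If $X$ and $Y$ are light, so is $X\setminus Y$.
\end{lemma}

\begin{proof}
Consider an atomic formula $\rho(\bar x,\bar y,\bar z)$ with $\bar x$ in $X\cap Y$, $\bar y$ in $X\setminus Y$, $\bar z$ in $Y\setminus X$, and further parameters outside $X\cup Y$. Choose at random $\bar x'\bar z'$ in the crowd of $\bar x\bar z$ and, independently, $\bar y'$ in the crowd of $\bar y$. Each of the equivalences
\[
\rho(\bar x,\bar y,\bar z)\Leftrightarrow\rho(\bar x',\bar y,\bar z')\Leftrightarrow\rho(\bar x',\bar y',\bar z')\Leftrightarrow\rho(\bar x,\bar y',\bar z)
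\]
fails with probability less than $1/6$. So $\bar y$ agrees with more than half of its crowd.
\end{proof}

\subsection{Two tests}

\begin{lemma}\label{lem:test}
There is no constant $c$ such that, for every large $t$, some infinite model has $2^t$ pairwise non-isomorphic restrictions with at most $ct$ points, of which at most $c$ are named.
\end{lemma}

\begin{proof}
The profile of an infinite structure is non-decreasing \cite{P06}. We would therefore have $\varphi_\CC(n)\geq2^t/(ct+1)^{c+1}$ for all $n\geq ct$, which gives (3).
\end{proof}

A \emph{blow-up} is a model partitioned into a finite \emph{core} $Z$ and finitely many infinite families of tuples, such that every permutation of a family, extended by the identity, is an automorphism. Let $S(\bar n)$ be the restriction made of $Z$ and $n_i$ tuples from the $i$-th family.

\begin{lemma}\label{lem:blowup}
There is no constant $c$ such that, for every large $t$, some blow-up has the following properties. It has between $t/c$ and $t$ families, of tuples of length at most $c$. Its core has at most $ct$ points, of which at most $c$ are named. Each isomorphism type of pair $(S(\bar n),Z)$ arises from at most $c^t$ vectors $\bar n$ with entries at least $c$.
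\end{lemma}

\begin{proof}
Up to an automorphism of $S(\bar n)$, a subset is described by its trace on $Z$ and, for each family and each non-empty set of coordinates, by the number of tuples it meets in exactly these coordinates. So, up to automorphism, there are at most $C^t$ subsets of size at most $ct$ with at most $c$ named points, where $C$ does not depend on $\bar n$. Letting the entries of $\bar n$ range over $K$ consecutive values, we obtain at least $K^{t/c}/(cC)^t$ non-isomorphic structures $S(\bar n)$. For large $K$ this contradicts Lemma \ref{lem:test}.
\end{proof}

\subsection{Bands}
Let $(\bar u_i)_{i\in I}$ be pairwise disjoint tuples, each with $s$ distinct entries, where $I$ is an interval of $\mathbb Z$ with at least $10m$ elements. We call $s$ the \emph{width}, $|I|$ the \emph{length}, and $i$ the \emph{position} of the points of $\bar u_i$. A finite partial injection $h$ of $I$ is \emph{admissible} if the map $\bar u_i\mapsto\bar u_{h(i)}$, extended by the identity outside $\bigcup_{i\in I}\bar u_i$, is a local isomorphism.

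The sequence is an \emph{ordered band} if every increasing $h$ is admissible. It is then \emph{irreducible} if the following two conditions hold:
\begin{itemize}
\item some $h$ is not admissible;
\item for each proper subset $A$ of the coordinates, any two subtuples $\bar u_i^A,\bar u_j^A$ have the same type over $V\setminus(\bar u_i\cup\bar u_j)$.
\end{itemize}

The sequence is a \emph{path band} if $h$ is admissible whenever it is defined on the endpoints of $I$, fixes them, and satisfies $h(j)=h(i)+1\Leftrightarrow j=i+1$. Consider a set $e\subseteq\{0,1\}\times\{1,\dots,s\}$ and its copy in some $\bar u_i\cup\bar u_{i+1}$ away from the ends. We call $e$ a \emph{tie} if, for every division of this copy into two non-empty parts, its type over the complement of the band changes when the second part is translated by three positions. The path band is \emph{irreducible} if the translates of the ties form a connected hypergraph on $\mathbb Z\times\{1,\dots,s\}$.

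Every subinterval, of length at least $10m$, of an irreducible band is an irreducible band. For a given finite length and width, being an irreducible band is a first-order property.

\section{Multichains, independence and the existence of bands}\label{sec:bands}

In this section we show that bands are unavoidable (Propositions \ref{prop:order} and \ref{prop:path}). Ultraproducts are taken along a non-principal ultrafilter on $\mathbb N$, so they are $\aleph_1$-saturated. A formula $\rho(\bar x,\bar y)$ is \emph{unstable} in $N$ if there are arbitrarily long sequences in $N$ with $\rho(\bar x_i,\bar y_j)\Leftrightarrow i<j$.

\subsection{The role of order}

\begin{proposition}\label{prop:order}
Let $N$ be an ultraproduct of members of $\CC$ in which some atomic formula is unstable. Then $N$ contains an infinite irreducible ordered band of width at most $m$.
\end{proposition}

\begin{proof}
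A \emph{multichain} over a finite set $F$ is a family $(\bar b_i)_{i\in\mathbb Q}$ of disjoint tuples outside $F$ such that increasing maps of the indices preserve types over $F$. It is \emph{symmetric} if all injective maps do. By Ramsey's theorem and saturation, arbitrarily long sequences of tuples of a fixed length yield an indiscernible sequence in $N$. This becomes a multichain once repeated entries are deleted and constant entries are moved into $F$. We call this \emph{extraction}. Instability thus gives a non-symmetric multichain of width at most $m$. Let $s$ be the least width of a non-symmetric multichain in $N$, over any finite set.

\begin{claim}\label{cl:central}
Let $(\bar b_i)$ be a multichain in $N$ over $F$, and $A$ a set of fewer than $s$ coordinates. Then $\bar b_i^A$ and $\bar b_j^A$ have the same type over $F\cup\bigcup_{k\neq i,j}\bar b_k$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{cl:central}.}
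Take a minimal counterexample $A$. Moving from $i$ to $j$ past one index at a time, we find a single index at which the type changes. So, after enlarging $F$ and restricting to an interval of indices, $\bar b_i^A$ and $\bar b_j^A$ have different types over $F\cup\bar b_k$ whenever $i<k<j$.

Take $Z:=F\cup\bar b_0\cup\dots\cup\bar b_t$ and name $F,\bar b_0,\bar b_t$. For $1\leq r\leq t$, let the $r$-th family consist of the $\bar b_i^A$ with $r-1<i<r$. By the choice of $s$, each family is symmetric over every finite part of the rest. So we have a blow-up.

The tuples of the families are recognizable, as sets, in $(S(\bar n),Z)$. They are the $|A|$-element sets $X$ outside $Z$ such that $\bar b_0$ and $\bar b_t$ have different types over $F\cup X$. Indeed, if $X$ is not one of them, the minimality of $A$ lets us move its parts one by one beyond the index $t$.

Call an enumeration of such a set standard if it has the same type over the named points as the given enumerations. Define the distance of two such sets as the least number of points to delete from $Z\setminus F$ so that they have standard enumerations of the same type over the rest of $Z$. For sets in the families $r$ and $r'$, it lies between $|r-r'|$ and $|\bar b_0|\,|r-r'|$. This determines the families, and leaves at most $t(2|\bar b_0|)^t$ ways of numbering them. Lemma \ref{lem:blowup} is contradicted.\hfill$\Box$

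\medskip
Fix a non-symmetric multichain $(\bar c_i)$ of width $s$ over $F$. After enlarging $F$ and restricting the indices, the type $\theta$ of $(\bar c_0,\bar c_1)$ over $F$ differs from that of $(\bar c_1,\bar c_0)$. Write $\bar x<\bar y$ for $\theta(\bar x,\bar y)$. This relation is asymmetric and implies that $\bar x,\bar y$ are disjoint.

We identify two tuples which differ by a permutation of coordinates preserving $\theta$ in each argument. Since $\theta$ is a complete type, two enumerations of one set which lie between the same two tuples are identified. Say that $\bar x,\bar y$ are \emph{exchangeable in} $W$ if, up to this identification, they have the same type over $W\setminus(\bar x\cup\bar y)$.

\begin{claim}\label{cl:linear}
Let $(\bar b_i)$ be a multichain in $N$ over $F'\supseteq F$, with subtuples $\bar a_i$, in fixed coordinates, such that $\bar a_i<\bar a_j$ for $i<j$. Then the tuples from $F'\cup\bar b_1$ lying between $\bar a_0$ and $\bar a_2$ are contained in $\bar b_1$ and are linearly ordered by $<$. Consecutive ones are exchangeable in $F'\cup\bar b_1$.
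\end{claim}

\noindent\textbf{Proof of Claim \ref{cl:linear}.}
Let $S$ consist of $F'$ and of the following tuples, taken in increasing order of indices: a tuple $\bar a_-$; then $t+1$ non-empty \emph{runs} of $n_0,\dots,n_t$ tuples $\bar a_i$, separated by $t$ full tuples $\bar b_j$; then a tuple $\bar a_+$. Name $F',\bar a_-,\bar a_+$, and let $D$ be the set of tuples of $S$ lying between $\bar a_-$ and $\bar a_+$.

Each member of $D$ lies in a single $\bar b_i$. Otherwise Claim \ref{cl:central} would move its parts beyond $\bar a_+$, so that it could not distinguish $\bar a_-$ from $\bar a_+$. Hence it is above all the $\bar a_k$ with $k<i$ and below all those with $k>i$. In particular $D$ has only $O(t)$ members outside the runs.

For $\bar x<\bar y$ in $D$, draw an arc from $\bar x$ to $\bar y$ if they are exchangeable in $S$ and every other member of $D$ compares in the same way with both. By asymmetry, at most one arc leaves, and at most one enters, each member. So $D$ is partitioned into paths. Each path is linearly ordered by $<$, and a member outside a path compares in the same way with all its members. Each run lies on one path, so there are $O(t)$ paths.

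Suppose that two runs never lie on the same path. Then $S$ determines $(n_0,\dots,n_t)$ up to $2^{O(t)}$ possibilities: choose the paths containing runs, order them by $<$, and subtract from their sizes non-negative integers of sum $O(t)$. Letting the $n_i$ range over $\{1,\dots,K\}$ with $K$ large, we contradict Lemma \ref{lem:test}.

Hence, in some $S$, two runs lie on the same path. This path contains, as an interval, all the members of $D$ in a full tuple $\bar b_j$ placed between these runs. The claim follows.\hfill$\Box$

\medskip
For $1\leq i<n$, let $D_{i,n}$ be the set of tuples of $N$ above $\bar c_1,\dots,\bar c_i$ and below $\bar c_{i+1},\dots,\bar c_n$. One of these sets is linearly ordered. Otherwise, append to $\bar c_i$ at most three members of $D_{i,n}$ which witness the failure; extraction then contradicts Claim \ref{cl:linear}. Call this set $D$. It is infinite, and is defined by a quantifier-free formula over a finite set $F'\supseteq F$.

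All but finitely many pairs of consecutive members of $D$ are exchangeable in $N$. Otherwise, take such pairs $\bar x_1<\bar y_1<\bar x_2<\bar y_2<\cdots$, add to each boundedly many points witnessing the failure, and extract a multichain over a set containing $F'$. Apply Claim \ref{cl:linear} with $\bar a_i:=\bar x_i$. The tuple following $\bar x_1$ in the claim has the same type as $\bar x_1$ over $F'$. So it is in $D$, and must be $\bar y_1$. This contradicts the choice of the witnesses.

Since $N$ is an ultraproduct of finite structures, $D$ is discretely ordered. It therefore contains an infinite sequence $(\bar u_i)$ which can be enumerated so that $\bar u_i$ and $\bar u_{i+1}$ have the same type over the complement of their union. Every increasing map is a composition of moves by one step to a vacant position, so this is an ordered band. It is irreducible because of $\theta$ and Claim \ref{cl:central}.
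\end{proof}

\subsection{Independence over a substructure}
For the rest of this section, $N$ is an infinite model in which every atomic formula is stable, for every division of its variables, and $M$ is an elementary substructure. \emph{All constants will be independent of $N$ and $M$.}

We use the following facts of local stability \cite[Chapter 1]{Pi}. A type $q$ over $M$ has a unique extension, over any larger set, which is finitely satisfiable in $M$, and this extension is definable over $M$. A set $A$ is \emph{independent} from $B$ if its type over $M\cup B$ is this extension. Independence is symmetric, and the resulting product of types is commutative and associative. Finally, in an elementary extension, $q$ has an indiscernible sequence of independent realizations, indexed by $\mathbb Q$. On each atomic formula with parameters, all but finitely many of its terms agree with the above extension of $q$.

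\begin{lemma}\label{lem:crowd}
For each type $q$ over $M$ of a short tuple, there is a crowd in $M$, of bounded size, whose majority values form the finitely satisfiable extension of $q$.
\end{lemma}

\begin{proof}
There is $d$ such that no atomic formula shatters $d$ tuples in a model. Otherwise, in some infinite model, one formula would define all the $2^{t^2}$ bipartite graphs between $t$ tuples and $t$ others. Each uses at most $mt$ points, and one restriction of that size accounts for at most $(mt)^{mt}$ of them. This contradicts Lemma \ref{lem:test}.

In the sequence above, fewer than $d$ terms are exceptional for any given atomic formula with parameters. Indeed, $d$ exceptional terms could be interleaved with $d$ ordinary ones, and indiscernibility would give a shattered set of size $d$. So any $6d$ terms form a crowd with the required values. This is a first-order statement over $M$ about these terms, hence it has a solution in $M$.
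\end{proof}

A non-empty finite subset of $N\setminus M$ is \emph{connected} if it cannot be divided into two non-empty independent parts. An \emph{edge} is a connected set with at most $m$ points. Every finite subset of $N\setminus M$ is an independent product of connected sets. Applying this to the entries of an atomic formula, we see that two disjoint sets $A,B$ are independent if and only if no edge contained in $A\cup B$ meets both. Thus connectedness has its usual meaning in the hypergraph of edges. Components, distances and geodesics in $N\setminus M$ refer to this hypergraph.

Let $Y$ be connected. For each division $Y=A\cup B$, some atomic formula with parameters in $M\cup A$ shows that a short tuple of $B$ does not follow its crowd. These parameters from $M$, together with these crowds, form a \emph{witness set} for $Y$. Its size is bounded in terms of $|Y|$.

\begin{lemma}\label{lem:types}
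For every $w$ there is $t$ such that there are no pairwise distinct types $q_0,\dots,q_t$ over $M$, of tuples of length at most $w$, with each two consecutive ones realized in a common connected set of at most $w$ points.
\end{lemma}

\begin{proof}
Suppose that such sequences exist for all $t$, with $q_{i-1},q_i$ realized in $Y_i$. Each $Y_i$ realizes boundedly many types, so the $Y_i$ fall into $\Omega(t)$ isomorphism classes over $M$. Let $Z\subseteq M$ consist of witness sets for the $Y_i$, and of parameters which separate the $O(t)$ types realized in the $Y_i$. As $j$ distinct types are separated by $j-1$ atomic formulas, we may take $|Z|=O(t)$. In an elementary extension, take infinitely many copies of a representative of each class, all independent. Together with $Z$ they form a blow-up.

In $(S(\bar n),Z)$, call a non-empty set $X$ outside $Z$ \emph{movable} if, for every set $W$ of at most $w$ points, some automorphism exchanges $X$ with a set disjoint from $X\cup W\cup Z$ and fixes all other points. The copies are movable when all $n_i\geq w+2$. Conversely, a movable set cannot split a copy $Y$. For otherwise $X\cap Y$ could be moved out of $Y$, and so made independent from $Y\setminus X$, without changing the type of $Y$ over its witness set. Hence the copies are the minimal movable sets.

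Using types over $Z$, we now recognize the families and the types realized in their members. There are $O(t)$ triples made of a family and two types realized in it. The numbering of the families is determined by $q_0$ and the set of triples $(q_{i-1},Y_i,q_i)$. For these there are $2^{O(t)}$ choices, contrary to Lemma \ref{lem:blowup}.
\end{proof}

\subsection{Long geodesics}
Let $P$ be a connected set with a root, and let $L_0,L_1,\dots$ be its \emph{layers}, for the distance to the root inside $P$. We call $P$ a \emph{strip} if each layer has at most $3m$ points and any $m+1$ consecutive layers lie in a connected set of at most $10m^2$ points. The next lemma is the first place where we use that $\CC$ has finitely many bounds.

\begin{lemma}\label{lem:periodic}
There is $p$ such that the layers of every strip can be divided into at most $p$ intervals on each of which, for suitable enumerations of the layers, the shift by $p$ layers preserves types over $M$.
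\end{lemma}

\begin{proof}
Enumerate each layer as a $3m$-tuple, with repetitions. Let $q_i$ be the type over $M$ of the \emph{window} $(L_i,\dots,L_{i+m-1})$, and let $\Gamma$ be the digraph with arcs $q_i\to q_{i+1}$. By Lemma \ref{lem:types}, the paths and cycles of $\Gamma$ without repeated vertices have at most $t$ vertices, for a constant $t$.

Every walk in $\Gamma$ defines a structure, made of $M$ and of new layers whose successive windows have the types visited by the walk. To define the type over $M$ of at most $m$ new points, group them into maximal runs of consecutive occupied layers, and take the product of the types of these runs. Each run lies in a window. This rule is consistent, because it holds in $P$, where edges only join equal or consecutive layers. Any $m$ points of the new structure embed in an elementary extension of $N$, so it is a model.

Only finitely many types over $M$ of short tuples of new points arise in this way. Let $F\subseteq M$ be a finite set separating them. If $F$ and the first layer are named, then the restriction to $F$ and the new layers determines the edges, hence the layers, and also all types over $M$.

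Starting with $i=0$, let $j$ be the last index with $q_j=q_i$, and continue with $j+1$ in place of $i$. This divides the indices of windows into at most $t$ intervals $[i,j]$. Consider one with $i<j$. It gives a closed walk $v$ at $q_i$, and there is also a cycle $u$ at $q_i$ of length at most $t$.

We claim that $L_i,\dots,L_j$ is isomorphic over $M$, layer by layer, to a sequence of consecutive layers of the structure defined by $uuu\cdots$. If not, put $U:=u^{|v|}$ and $W:=v^{|u|}$, two closed walks of the same length. In the structure defined by a word in $UUU$ and $UWU$, a copy of $L_i,\dots,L_j$ begins one third of the way through a factor exactly when that factor is $UWU$. So the word can be read from the structure. An infinite word containing all finite ones now contradicts Lemma \ref{lem:test}.

Thus each interval can be enumerated with period at most $t$. The last $m-1$ layers form intervals by themselves, and $p:=(t+m+2)!$ will do.
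\end{proof}

\begin{proposition}\label{prop:path}
If $N\setminus M$ contains arbitrarily long geodesics, then $N$ contains arbitrarily long irreducible path bands of width at most $s_0:=3mp$.
\end{proposition}

\begin{proof}
Fix $D>mp$. Let $e_1,\dots,e_n$ be the edges of a very long geodesic, and $P$ their union, rooted at the origin of the geodesic. Points of $e_i$ are at distance $i-1$ or $i$ from the root, in $P$ and in any larger set. So $P$ is a strip. Divide the $e_i$ into consecutive groups of $D$ edges.

Suppose that each group meets an edge not contained in $P$. Add one such edge for every second group, obtaining a strip $P^*$. By Lemma \ref{lem:periodic}, both strips have period $p$ on a common interval of $L$ layers, where $L$ tends to infinity with $n$. On this interval their numbers of points differ by $\alpha L/p+O(1)$ for an integer $\alpha$. But this difference lies between $L/(2D)-O(1)$ and $mL/(2D)+O(1)$. As $D>mp$, this is impossible for large $n$.

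So there is a group such that all edges meeting it are contained in $P$. Within it, choose an interval of layers with period $p$ whose length tends to infinity with $D$. Combine each $p$ consecutive layers into a tuple $\bar u_i$.

A run of consecutive tuples which contains no end is independent from everything outside itself and its two neighbouring tuples. Its type over $M$ is invariant under translation. Hence $(\bar u_i)$ is a path band. An edge in $\bar u_i\cup\bar u_{i+1}$ gives a tie, since translating a part of it by three positions makes the two parts independent. Finally, $\bar u_i\cup\bar u_{i+1}$ lies in a connected union of edges $e_j$, so the band is irreducible.
\end{proof}

\section{Cells and towers}\label{sec:cells}

From now on all bands have width at most $s_0$. In this section we collect overlapping bands into canonical sets, the cells. We show that the cells are arranged in a tree of bounded height, and that each of them is coded by a word.

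\subsection{A graph of bounded degree}
Given $\ell_0$, let $\lambda(x,y)$ hold if $x\neq y$ and both lie in the union of the two central tuples of some irreducible band of length $2\ell_0$.

\begin{lemma}\label{lem:degree}
For some $\ell_0$, the graph $\lambda$ has bounded degree in all models.
\end{lemma}

\begin{proof}
Suppose not. By Ramsey's theorem and compactness, there is an infinite indiscernible family of irreducible bands, all indexed by $\mathbb Z$ and of the same kind and width, in which some entry is constant and another is not. We include in this family the parameters, outside each band, which witness its irreducibility.

Take two bands $(\bar u_i)$ and $(\bar v_i)$ of the family. Their intersection $H$ is the set of constant entries, so a point of $H$ has the same position and coordinate in both. The witnesses $\bar c$ for $(\bar u_i)$ lie outside both bands. Write $\equiv$ for equality of types over $\bar c$.

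Suppose that they are path bands. Their shifts $f$ and $f'$, extended by the identity, are automorphisms. Some copy of a tie in the first band splits into a part $\bar h$ in $H$ and a part $\bar e$ outside $H$. Then
\[
(\bar h,\bar e)\equiv(f'^{10}\bar h,\bar e)\equiv(f'^{10}\bar h,f^3\bar e)\equiv(\bar h,f^3\bar e),
\]
where we use the second band, then the first, then the second again. This contradicts the choice of $\bar c$.

Suppose that they are ordered bands. Let $J,J'$ be finite increasing sequences of positions, of the same length, avoiding a position $i$ chosen as follows.

If some $\bar u_i$ splits into a part $\bar h$ in $H$ and a part $\bar e$ outside $H$, take this $i$. Replace $\bar h$ by the corresponding part of a $\bar v_j$ far to the right. Then replace $\bar e$ by the corresponding part of a $\bar u_{j'}$ still further to the right. By irreducibility, the types over $\bar c\bar u_J$ and over $\bar c\bar u_{J'}$ are unchanged.

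Otherwise there is $i$ such that $\bar u_i=\bar v_i$ while a neighbour $\bar v_{i\pm1}$ is disjoint from the first band. Replace $\bar u_i$ by this neighbour; again these types are unchanged.

In both cases the new tuple does not distinguish $\bar u_J$ from $\bar u_{J'}$. Hence $(\bar u_i,\bar u_J)\equiv(\bar u_i,\bar u_{J'})$. So transpositions of adjacent tuples preserve types over $\bar c$, and therefore all permutations do. This contradicts the choice of $\bar c$.
\end{proof}

Fix this $\lambda$. The \emph{cells} of a finite structure are the components of $\lambda$.

\subsection{Structures without long bands}
A partition of a set $B\subseteq V$ is \emph{$k$-free} if the short tuples contained in its blocks can be coloured with $k$ colours so that two tuples of the same colour, in blocks $X$ and $X'$, have the same type over $V\setminus(X\cup X')$. The case $X=X'$ is included, so the blocks have cut number at most $k$.

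\begin{lemma}\label{lem:trace}
If $B$ has cut number at most $k$, the trace on $B$ of a $k$-free partition of $V$ is $k'$-free, with $k'$ bounded in terms of $k$.
\end{lemma}

\begin{proof}
Choose a bounded set $F\subseteq V\setminus B$ realizing the types over $B$ of all short tuples outside $B$. For a block $X$, recolour a tuple $\bar x$ of $B\cap X$ by the set $F\cap X$ and by the old colours of all short tuples formed from $\bar x$ and $F\cap X$. Two tuples with the same new colour lie in the same block, or in two blocks avoiding $F$. In any atomic formula used to compare them, move the parameters outside $B$ into $F$. The old colours then show that the two values agree.
\end{proof}

A \emph{tower} of height $h$ and bound $k$ on a union of cells is a sequence of partitions $\PP_0,\dots,\PP_h$, each refining the next, such that:
\begin{itemize}
\item $\PP_0$ consists of cells;
\item $\PP_i$ induces a $k$-free partition on each block of $\PP_{i+1}$;
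\item $\PP_h$ has at most $k$ blocks, each of cut number at most $k$.
\end{itemize}
The height can always be increased by repeating a partition. Let $\CC_\ell$ be the class of members of $\CC$ with no irreducible band of length $\ell$.

\begin{proposition}\label{prop:reduced}
For each $\ell\geq10m$ there is $k$ such that every member of $\CC_\ell$ has cells of size at most $k$, and a tower of height and bound at most $k$.
\end{proposition}

\begin{proof}
Suppose that $R_k$ is a counterexample for the value $k$. Equip $R_k$ with sorts for its subsets and its sets of subsets. Let $\mathcal N$ be the ultraproduct and $N$ its sort of points. Cells and partitions below are internal, that is, elements of $\mathcal N$. \emph{Free} means $k$-free for some finite $k$.

\begin{claim}\label{cl:block}
Let $\mathcal M$ be an elementary substructure of $\mathcal N$, with set of points $M$, and let $a\in N\setminus M$. Some free partition of $N$ into unions of cells belongs to $\mathcal M$ and has a block which contains $a$ and avoids $M$.
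\end{claim}

\noindent\textbf{Proof of Claim \ref{cl:block}.}
By Proposition \ref{prop:order}, atomic formulas are stable in $N$. By Proposition \ref{prop:path}, the component $X$ of $a$ in $N\setminus M$ has finite diameter. So any two short tuples of $X$ lie in a connected set of some fixed size. By Lemma \ref{lem:types}, they realize finitely many types over $M$.

Choose a finite $F\subseteq M$ which separates these types and contains their crowds, as well as witness sets for the edges in $X$. Then $X$ is light, being independent from its complement.

Let $H$ be the hypergraph of all tuples having the same type over $F$ as an edge in $X$. No such tuple is split by $X$. Indeed, its part in $X$ would follow the crowd prescribed by its type over $F$, which the witness set forbids. Thus $X$ is a component of $H$, of finite diameter, and is definable over $F\cup\{a\}$.

Since $X$ avoids $M$, it has infinitely many conjugates over $M$ in a suitable elementary extension. They are components of $H$, hence disjoint, and they are light. By \eqref{eq:sum}, the exchange of $X$ with a conjugate, fixing all other points, is an automorphism. So a point outside $X$ which had a $\lambda$-neighbour in $X$ would have infinite degree. Hence $X$ is a union of cells.

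Take as blocks the light components of $H$ which are unions of cells, and the complement of their union. This partition is definable over $F$, and it is free by \eqref{eq:sum}.\hfill$\Box$

\medskip
All cells are finite. Otherwise, take a countable $\mathcal M$ containing an infinite cell. This cell meets $M$ and is uncountable. The claim, applied to a point of it outside $M$, gives a contradiction. By saturation, the sizes of the cells have a finite bound.

Call an internal union of cells \emph{good} if it has a tower of finite height and bound whose last partition has one block, and \emph{bad} otherwise. Finite sets are good. By the choice of the $R_k$, the set $N$ is bad.

Let $B$ be bad, with finite cut number, and let $\PP$ be a free partition of $N$ into unions of cells. Then some trace $B\cap X$ with $X\in\PP$ is bad, and it has finite cut number by Lemma \ref{lem:trace}. Indeed, if all traces were good, saturation would make their heights and bounds uniform, and Lemma \ref{lem:trace} would make $B$ good.

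We can therefore build an elementary chain of countable substructures, with union $\mathcal M$, and bad sets $N=B_0\supseteq B_1\supseteq\cdots$ belonging to $\mathcal M$, treating the partitions one after another, so that the following holds. Every free partition of $N$ into unions of cells which belongs to $\mathcal M$ has a block containing some $B_j$.

The $B_j$ are infinite, so saturation gives $a\in\bigcap_jB_j\setminus M$. By Claim \ref{cl:block}, some $B_j$ avoids $M$. This is impossible, since $B_j$ is non-empty and belongs to $\mathcal M$.
\end{proof}

\subsection{Shortening a band}
Let $R\in\CC$ have a long band. The value of an atomic formula depends only on its entries outside the band and on the pattern of the others. By the pattern we mean their coordinates, the order of their positions, and which positions are consecutive or are ends. The same rule defines a structure $R^-$ in which the band has one tuple fewer. Any $m$ points of $R^-$ embed in $R$, so $R^-\in\CC$. The Ehrenfeucht--Fra\"iss\'e game on finite chains gives the following.
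\begin{equation}\label{eq:EF}
\parbox{0.84\textwidth}{For each first-order formula there is $\delta$ such that its value, in $R$ and $R^-$ alike, depends only on the entries outside the band, on the pattern of the others, and on the distances between their positions and to the ends, truncated at $\delta$.}
\end{equation}

Fix $\delta\geq2$ for the formula $\lambda$. Let $x$ lie in an irreducible band, far from the ends. Then $x$ is adjacent to all other points at the same or a consecutive position. Moreover each neighbour $y$ of $x$ is in the band, at most $\delta$ positions away. Otherwise, by \eqref{eq:EF}, we could move $x$ and give $y$ too many neighbours.

Call a point \emph{regular} if it lies in the central tuple of an irreducible band of length $2\ell_1+1$. Here $\ell_1$ is chosen so large that the preceding description applies throughout the ball of radius $30\delta$ around the point. From now on, distances refer to $\lambda$. Comparing positions, we get:
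\begin{equation}\label{eq:between}
\parbox{0.84\textwidth}{Among three points in the ball of radius $30\delta$ around a regular point, one is within distance $\delta$ of every walk in this ball which joins the other two.}
\end{equation}

\begin{lemma}\label{lem:shorten}
There is $\ell$ such that the following holds when $R^-$ is obtained by shortening an irreducible band of length $\ell$. The cells of $R$ and $R^-$ correspond bijectively, and corresponding cells have the same number of non-regular points. Each short tuple $\bar x$ in a cell has an image $\bar x^-$ in the corresponding cell, such that $(\bar x_1,\dots,\bar x_j)$ and $(\bar x_1^-,\dots,\bar x_j^-)$ have the same type whenever the $\bar x_i$ lie in distinct cells.
\end{lemma}

\begin{proof}
Take $\ell$ large, and identify the points of $R$ and $R^-$ outside the middle third of the band. By \eqref{eq:EF}, adjacency and regularity are unchanged for these points. In both structures, the middle third and its neighbours are regular and form a connected set. This gives the first assertion. To define $\bar x^-$, choose in the middle third a long gap free of entries of $\bar x$, and reduce it by one position.
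\end{proof}

A set $X$ is \emph{$k$-linear} if it carries a total quasi-order such that:
\begin{itemize}
\item it is defined in the restriction of $(R,\lambda)$ to $X$ by an MSO formula of length at most $k$, with points as parameters;
\item its classes have at most $k$ points;
\item its initial segments, including $X$, have cut number at most $k$.
\end{itemize}

\begin{proposition}\label{prop:tower}
There is $k$ such that, for every $R\in\CC$, the structure $(R,\lambda)$ has a tower of height and bound at most $k$, and all its cells are $k$-linear.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:shorten} repeatedly, until a member $R'$ of $\CC_\ell$ is reached. Transport the tower given by Proposition \ref{prop:reduced} to $R$ along the correspondence of cells. Colour a tuple as its image, taken cell by cell. This gives a tower on $R$ with the same bound. We also learn that each cell has boundedly many non-regular points.

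The \emph{boundary} of a set is the set of its points having a neighbour outside it.

\begin{claim}\label{cl:boundary}
A subset $Z$ of a cell has a cut number bounded in terms of the size $\beta$ of its boundary.
\end{claim}

\noindent\textbf{Proof of Claim \ref{cl:boundary}.}
Shorten, as long as possible, irreducible bands of length $\ell$ which avoid the boundary. The middle third of such a band, with its neighbours, is inside $Z$ or disjoint from $Z$. So $Z$ has a natural counterpart after each step, with the same boundary. The maps $\bar x\mapsto\bar x^-$ show that its cut number does not decrease. The final structure has no irreducible band of length $(\beta+1)(\ell+1)$. Its cells have bounded size by Proposition \ref{prop:reduced}, which proves the claim.\hfill$\Box$

\medskip
Fix a cell, and let $S$ consist of its non-regular points and one arbitrary point of it. The \emph{level} of a point is its distance to $S$. A point $x$ \emph{descends} from $y$ if $y$ lies on a shortest path from $S$ to $x$.

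\begin{claim}\label{cl:cones}
Let $y,y'$ have level $j\geq4\delta$ and distance at most $5\delta$. If $x,x'$ descend from $y,y'$ respectively and have the same level, at least $j+4\delta$, then their distance is at most $2\delta$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{cl:cones}.}
By iteration, we may suppose that the level of $x,x'$ is less than $j+8\delta$. Let $y$ descend from a point $z$ of level $j-4\delta$. The point $y$ is regular. Apply \eqref{eq:between} to $z,x,x'$ and to the three walks
\[
x\to y\to y'\to x',\qquad z\to y\to x,\qquad z\to y\to y'\to x',
\]
whose legs are shortest paths. Levels on the leg from $y$ to $y'$ differ from $j$ by at most $5\delta/2$, so $z$ is not within $\delta$ of the first walk. Hence $x'$ is within $\delta$ of a point of the second walk, or $x$ is within $\delta$ of a point of the third. In view of its level, that point is on the last leg, within $\delta$ of the end.\hfill$\Box$

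\medskip
A \emph{cone} is the set of descendants of a point of level $4\delta$. There are boundedly many cones. By Claim \ref{cl:cones}, from level $8\delta$ on, the points of a cone with a given level are within $2\delta$ of each other. In particular each level has boundedly many points. Say that two cones \emph{touch} at a level $j\geq8\delta$ if they contain equal or adjacent points of level $j$. By the same claim, their points of any given later level are then at bounded distance.

Call a level \emph{critical} if it is at most $8\delta$, or is the last level of a cone, or is the first level at which two given cones touch. The set $T$ of points with a critical level is bounded.

Between two consecutive critical levels, group the cones which are still present by the equivalence relation generated by having touched. The part of a group between these two levels is an \emph{arm}. There are boundedly many arms, and they are pairwise disjoint and non-adjacent. Each is a union of components of the cell minus $T$, hence is definable with boundedly many parameters.

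The level sets of an arm have diameter at most some constant $b$. So the comparison of levels in an arm is MSO-definable from its first level set. Indeed, guess the levels modulo $2b+3$. Two points of the arm have the same level exactly when they have the same residue and distance at most $b$. The guess is verified by checking that the first class is the given one, and that each further class consists of the neighbours of the preceding class which are in neither of the two preceding classes.

Put $T$ first, then the arms one after another, each ordered by level. Initial segments have bounded boundary, so Claim \ref{cl:boundary} shows that the cell is $k$-linear for a bounded $k$.

Finally, adding $\lambda$ to the signature only changes the constants, because blocks of the tower are unions of cells and initial segments have bounded boundary.
\end{proof}

\section{Proofs of Theorems \ref{thm:structure} and \ref{thm:main}}\label{sec:proofs}

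In this section $\lambda$ is part of the signature, and the cells of a structure are the components of this relation. Structures may have some named points.

\subsection{Proof of Theorem \ref{thm:structure}}
A \emph{system} consists of an enumerated set $F$ containing the named points, and of a list of crowds with entries in $F$. We require that any two of these crowds, if their tuples have the same length, differ on an atomic formula with parameters in $F$. Its \emph{size} is $|F|$ plus the sizes of the crowds.

The \emph{atoms} of a system are the minimal non-empty light unions of cells. By Lemma \ref{lem:difference}, atoms are disjoint, and every light union of cells is a union of atoms. The \emph{pieces} are the restrictions to $X\cup F$, for each atom $X$, and the restriction to the complement of the union of the atoms. In each piece the points of $F$ are named. By \eqref{eq:sum}, a structure with a system is determined up to isomorphism by the list of crowds, the last piece, and the multiset of the other pieces. Conversely, it determines these data.

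\begin{definition}\label{def:rank}
Fix a bound $k$. A structure has \emph{rank} $0$ if its domain is $k$-linear. It has \emph{rank at most} $h+1$ if it has a system of size at most $k$ all of whose pieces have rank at most $h$.
\end{definition}

For fixed $h$ and $k$ this property is expressed by an MSO sentence.

In view of Proposition \ref{prop:tower}, it suffices to prove the following by induction on $h$. If a structure has boundedly many named points, a tower of height $h$ and bounded bound, and $k$-linear cells for a bounded $k$, then it has rank at most $h$ with a suitable uniform bound.

If $h=0$, there are boundedly many cells, and we concatenate their quasi-orders.

Let $h\geq1$. Since $\PP_h$ has boundedly many blocks, $\PP_{h-1}$ is a free partition of $V$ with boundedly many colours. For each colour occurring in at least $6m$ blocks, choose $6m$ tuples of this colour in distinct blocks. An atomic formula has at most $m-1$ parameters, so these tuples form a crowd. Each tuple of the colour follows this crowd outside its own block. Keep one of any two crowds with the same majority values, and add to $F$ parameters distinguishing the others.

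We obtain a system of bounded size for which all but boundedly many blocks of $\PP_{h-1}$ are light. A light block is a union of atoms. Hence each piece meets only boundedly many blocks of $\PP_{h-1}$. The traces of $\PP_0,\dots,\PP_{h-1}$ give a tower of height $h-1$ on the piece; splitting the traces of cells on $F$ into their components costs boundedly many colours. The induction hypothesis applies.\hfill$\Box$

\subsection{Three kinds of classes}
We use the following standard facts about MSO; see \cite{CE}.
\begin{enumerate}
\item[(M1)] A set of finite words is MSO-definable if and only if it is regular.
\item[(M2)] The MSO theory of quantifier rank $q$ of a disjoint union depends only on the number of summands with each theory of rank $q$, truncated at a threshold depending on $q$ and the signature.
\item[(M3)] For an MSO formula $\psi(X_1,\dots,X_r)$, the vectors $(|X_1|,\dots,|X_r|)$ given by its solutions in finite coloured binary trees form a set definable in Presburger arithmetic.
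\item[(M4)] In a structure defined by fixed MSO formulas on a set of leaves of a coloured binary tree, the points below a node form a set of bounded cut number.
\end{enumerate}

A structure of rank $0$, with its quasi-order, is coded by a word over a fixed alphabet. Enumerate each class and, for each initial segment, number the types of its short tuples over the later classes. The letter of a class gives its size and its named points. It tells how the number of a tuple is computed from its entries in this class and from the number of its earlier part. It also gives the type, without parameters, attached to each number. Decoding is done by MSO formulas.

By \eqref{eq:sum} and induction, structures of bounded rank are therefore defined by fixed MSO formulas on sets of leaves of coloured binary trees. So (M3) and (M4) apply to them.

For a class $\KK$ put $\varphi_\KK^{[p]}(n):=\sum_{n-p<j\leq n}\varphi_\KK(j)$. We say that $\KK$ is:
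\begin{itemize}
\item \emph{numerical} if some MSO formula $\psi(X_1,\dots,X_r)$, implying $X_1=V$, has a solution in every member, and two members having solutions with the same cardinalities are isomorphic;
\item \emph{intermediate} if $\log\varphi_\KK^{[p]}(n)\sim c\,g_{r,d}(n)$ for some $p,r,d$ and some $c>0$;
\item \emph{exponential} if $\varphi_\KK^{[p]}(n)\geq c^n$ for some $p$, some $c>1$ and all large $n$.
\end{itemize}

\begin{lemma}\label{lem:numerical}
The profile of a numerical MSO-definable class of bounded rank is eventually a quasi-polynomial.
\end{lemma}

\begin{proof}
Relate two vectors if they are the cardinalities of two solutions of $\psi$ in one member of the class. This is an equivalence relation on its domain, and its classes correspond to the isomorphism types. By (M3) it is Presburger-definable. So is the set of vectors which are lexicographically least in their class. Finally, if a Presburger-definable set has finitely many vectors with first coordinate $n$ for each $n$, then their number is eventually a quasi-polynomial in $n$ \cite{Wo}.
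\end{proof}

If such a class is infinite, the number of its members of size at most $n$ is thus asymptotic to $cn^d$, with $c>0$ and $d\geq1$ an integer.

Estimates of the following kind are also used in \cite[Section 4]{Br}. We need them for cumulative counts.

\begin{lemma}\label{lem:multisets}
Consider objects with positive integer weights. Let $a(n)$ be the number of objects of weight at most $n$, and $b(n)$ the number of multisets of total weight at most $n$.
\begin{enumerate}
\item If $a(n)\sim cn^u$ with $c,u>0$, then $\log b(n)\sim c'n^{u/(u+1)}$ for some $c'>0$.
\item If $\log a(n)\sim c\,g_{r,d}(n)$ with $c>0$, then $\log b(n)\sim c'g_{r+1,d}(n)$ for some $c'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a theorem of Brigham \cite{Bri}. For (2), fix a large $k_0$ and set
\[
\varepsilon_{c,\beta}(n):=\max_{k\geq k_0}\frac{c\,g_{r,d}(k)-\beta\log n}{k}.
\]
Then $n\varepsilon_{c,\beta}(n)\sim\gamma(c,\beta)g_{r+1,d}(n)$, with $\gamma$ positive and continuous. For $r=0$, this follows by writing $k=x(\log n)^{(d+1)/d}$. For $r\geq1$ we have $\gamma=c$: positive terms require $k\geq\log n$, and $k\approx\log n(\log\log n)^2$ attains the estimate.

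Fix a small $\eta>0$. Take $k\leq(\log n)^3$ asymptotically optimal for $\varepsilon_{c-\eta,1}(n)$. Multisets of $\lfloor n/k\rfloor$ objects of weight at most $k$ give
\[
\log b(n)\geq\lfloor n/k\rfloor\log(a(k)/n)\geq(1-o(1))\,n\varepsilon_{c-\eta,1}(n).
\]
In the other direction, let $\varepsilon:=\varepsilon_{c+\eta,1-\eta}(n)$. Then $a(k)=O(n^{1-\eta}e^{\varepsilon k})$ uniformly in $k$. Evaluating the generating series of multisets at $e^{-u}$, with $u:=\varepsilon+n^{-\eta/3}$, we get
\[
\log b(n)\leq un+\sum_k\frac{a(k)e^{-uk}}{1-e^{-u}}=n\varepsilon+O(n^{1-\eta/3}).
\]
Let $\eta$ tend to $0$.
\end{proof}

\begin{proposition}\label{prop:count}
Every MSO-definable class $\KK$ of bounded rank is numerical, intermediate or exponential.
\end{proposition}

\begin{proof}
The conclusion is preserved by finite unions of definable classes. It is also preserved by forgetting boundedly many named points, which changes the counts by a polynomial factor. We argue by induction on the rank.

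\emph{Rank $0$.} Each member has polynomially many quasi-orders witnessing that it is $k$-linear. So we count members equipped with such a quasi-order. By (M1), the words coding them form a regular language. The statement that two words of the same length code isomorphic objects is expressible in MSO, by guessing a bijection for each class. Hence the lexicographically least codes also form a regular language $\mathcal L$.

Consider a deterministic automaton for $\mathcal L$ without useless states. If a state lies on two different simple cycles, with labels $u,v$, then $\mathcal L\supseteq x\{uv,vu\}^*y$ for some $x,y$, and $\KK$ is exponential. Otherwise $\mathcal L$ is a finite union of languages $u_0v_1^*u_1\cdots v_r^*u_r$. An MSO formula can then guess the quasi-order, a code, the term of the union containing it, and its factorization. It selects one point in each repetition of $v_i$ to form a set, and records the term by further sets of size $0$ or $1$. So $\KK$ is numerical.

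\emph{Rank $h+1$.} Equip the members with a system as in Definition \ref{def:rank}. We may fix the structure on $F$ and the list of crowds, as there are finitely many possibilities.

By \eqref{eq:sum}, the structure is MSO-interpretable in the disjoint union of its pieces, equipped with the equivalence relation ``lying in the same piece''. So an MSO sentence about such a union says that its summands are exactly the pieces of a member of our class. By (M2), the class is a finite disjoint union of finite products. Each factor consists of the multisets, either of a fixed cardinality or of cardinality at least a fixed number, taken from an MSO-definable class $\mathscr A$ of rank at most $h$. In counting points, the copy of $F$ is omitted from all pieces but the last. We may suppose that all factors are non-empty.

If some $\mathscr A$ is exponential, so is the product. Suppose that none is.

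Consider a factor with unrestricted cardinality whose class $\mathscr A$ is infinite. By induction and Lemmas \ref{lem:numerical} and \ref{lem:multisets}, the logarithm of its cumulative count is asymptotic to some $c\,g_{r,d}(n)$. Adding a fixed object, of weight $p$, is an injection from multisets of weight $j$ to multisets of weight $j+p$. So this factor is intermediate.

If there is such a factor, or if some $\mathscr A$ is intermediate, then the product is intermediate. Indeed, a multiset of fixed cardinality $j$ has at most $j!$ orderings, and numerical classes contribute polynomial factors. Moreover, for finitely many functions $g_i$ from our list, of which $g$ is the largest,
\[
\max\Big\{\sum_ic_ig_i(n_i):\sum_in_i=n\Big\}\sim c\,g(n)\quad\text{for some }c>0.
\]

In the remaining case, a member has boundedly many pieces from numerical classes, and its other pieces have finitely many isomorphism types. An MSO formula can choose solutions in the former pieces and, for each of the latter types, form the union of the corresponding atoms. So the product is numerical.
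\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The three cases exclude each other. Suppose that (3) fails. Adding $\lambda$ does not change the profile. So, by Theorem \ref{thm:structure} and Proposition \ref{prop:count}, the class $\CC$ is numerical, intermediate or exponential. In the first case, Lemma \ref{lem:numerical} gives (1). For the other two it suffices to prove
\begin{equation}\label{eq:smooth}
\varphi_\CC(n+1)\leq n^{O(1)}\varphi_\CC(n).
\end{equation}
Indeed, this gives $n^{-O(1)}\varphi_\CC^{[p]}(n+p)\leq\varphi_\CC(n)\leq\varphi_\CC^{[p]}(n)$. Then an intermediate class satisfies (2), and an exponential one would satisfy (3).

By (M4), there is $k$ such that every large $R\in\CC$ has a set $Z$ of cut number at most $k$ with $km<|Z|\leq2km$. Choose a representative for each type over $V\setminus Z$ of a short tuple from $Z$. Some $x\in Z$ lies in no representative. The restriction of $R$ to $V\setminus\{x\}$ is in $\CC$. It determines $R$ once we specify the set $Z\setminus\{x\}$ and the representative of each short tuple of $Z$. This proves \eqref{eq:smooth}.

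That every pair $(r,d)$ occurs is shown in the next section.\hfill$\Box$

\section{The case of equivalence relations and of paths}\label{sec:examples}

\subsection{All the growth rates occur}
These examples are the iterated wreath products of \cite{Br}. Consider the structures whose points have one of $d$ colours and which carry $r+1$ equivalence relations, each refining the next. The bounds of this class have at most three points.

The number of coloured sets with at most $n$ points is asymptotic to $n^d/d!$, and each equivalence relation amounts to one passage to multisets. The profile is non-decreasing, so it differs from its cumulative sum by a polynomial factor. Lemma \ref{lem:multisets} gives $\log\varphi(n)\sim c\,g_{r,d}(n)$.

\subsection{Infinitely many bounds}
Consider the disjoint unions of directed paths in which each path has at most two marked vertices, and two marked vertices on the same path are at a distance which is a perfect square. This class is hereditary. It is closed under disjoint unions, so it is the age of a countable structure. The number of its connected members with at most $n$ vertices is asymptotic to
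\[
\frac12\sum_{j^2<n}(n-j^2)^2\sim\frac4{15}\,n^{5/2}.
\]
By Lemma \ref{lem:multisets}, $\log\varphi(n)\sim c\,n^{5/7}$. Hence Theorem \ref{thm:main} fails without the hypothesis on the bounds, even for ages.

\end{document}
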